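\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calT{\mathcal T}
\def\calG{\mathcal G}
\def\calN{\mathcal N}
\def\calU{\mathcal U}
\def\calV{\mathcal V}
\def\pt{\partial}
\def\ve{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Vol{\operatorname{Vol}}
\def\Li{\operatorname{Li}_2}
\def\Log{\operatorname{Log}}
\def\vtet{v_{\mathrm{tet}}}
\def\voct{v_{\mathrm{oct}}}
\def\hW{\widehat W}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{The 3D-index and the hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

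\begin{abstract}
We bound the growth of the 3D-index, as $q$ tends to $1$ in a non-real
direction, by the largest volume of an approximate solution of the gluing
equations. If only the complete hyperbolic structure attains this volume, we
obtain an asymptotic expansion to all orders, whose exponent is the hyperbolic
volume. We verify this condition for the rotated index of every hyperbolic
two-bridge link, and for the meromorphic index of every manifold glued from
regular ideal octahedra. For these manifolds this proves the volume conjecture
for the 3D-index proposed by Garoufalidis and Wheeler.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{A volume conjecture for the 3D-index}

The 3D-index of Dimofte, Gaiotto and Gukov \cite{DGG} attaches to a cusped
hyperbolic 3-manifold $M$ one $q$-series $I(\gamma)$ with integer coefficients
for each peripheral homology class $\gamma$. It is a topological invariant
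\cite{GHRS}. Garoufalidis and Kashaev \cite{GK} showed that the generating
function of these series is a meromorphic state-integral.

The index is meant to be a partition function of complex Chern--Simons theory,
so it should detect the hyperbolic structure. Garoufalidis and Wheeler
\cite[Conj.~1]{GW} made this precise. Write the variable of the index as
$e^{2\pi i\tau}$ and let $\tau$ tend to $0$ on a ray close to the positive real
axis. They predict that the meromorphic index and the rotated index of a
hyperbolic knot grow like $\exp(\Vol(M)/\pi\tau)$, with an expansion that is
bilinear in the perturbative series of the knot. They tested this numerically
for the knots $4_1$ and $5_2$.

We reduce this growth law to a property of Thurston's gluing equations, and we
establish that property for several infinite families. The expansions turn out
to hold on every ray with $0<\arg\tau<\pi/2$.

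\subsection{The results}

Let $M$ be oriented, with $r$ cusps, and let $\calT$ be an ideal triangulation
with $N$ tetrahedra. We index the $3N$ pairs of opposite edges by $j$. Inside
one tetrahedron we number them $1,2,3$, in the cyclic order of the shapes $z$,
$z'=1/(1-z)$, $z''=1-1/z$. We assume that $\calT$ has a strict angle structure
$\alpha\in(0,\pi)^{3N}$ with zero peripheral angle holonomy.

Put $q=e^{\pi i\tau}$. For a rational subspace $P\subset H_1(\pt M,\BR)$ let
\be
\label{eq.IP}
I_P(q)=\sum_{\gamma\in P} I(\gamma)(q^2),
\ee
where the sum is over the Laurent coefficients of the function of \cite{GK}.
There are three main cases.
\begin{itemize}
\item $P=H_1(\pt M,\BR)$ gives the meromorphic index at trivial holonomy.
\item $P=0$ gives the series $I(0)$.
\item If $P$ is spanned by the meridians of a link, $I_P$ is the rotated index.
It is denoted $I^{\mathrm{rot}}(0,0)$ in \cite{GW} and $I^{\mathrm{tot}}$ in
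\cite{GHRS}.
\end{itemize}

Each edge and each peripheral curve has a gluing equation, with an exponent
vector in $\BZ^{3N}$. Let $\calG_P\subset\BR^{3N}$ be spanned by the vectors of
the edges and of the classes in $P$. Let $P^\perp$ be the orthogonal of $P$ for
the intersection form. A \emph{$\delta$-solution} is a vector
$\zeta\in\BC^{3N}$ that satisfies
$$
\zeta_1+\zeta_2+\zeta_3=\pi i,\qquad e^{-\zeta_1}+e^{\zeta_3}=1
$$
in each tetrahedron, and
$$
|g\cdot(\zeta-i\alpha)|\le\delta|g|\qquad\text{for all } g\in\calG_{P\cap P^\perp}.
$$
So the $\zeta_j$ are logarithms of shapes, on arbitrary branches, that nearly
solve the gluing equations. The volume $D(\zeta)$ is the sum over the tetrahedra
of $D(e^{\zeta_1})$, where $D$ is the Bloch--Wigner dilogarithm. Let
$V_P(\delta)$ be the supremum of $0$ and of the volumes of all
$\delta$-solutions, and put $V_P=\lim_{\delta\to0}V_P(\delta)$.

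\begin{theorem}
\label{thm.1}
As $\tau\to0$ on a ray with $0<\arg\tau<\pi/2$,
$$
\limsup\frac{\log|I_P(q)|}{\Re(1/\pi\tau)}\le V_P .
$$
\end{theorem}

Suppose now that $\calT$ is geometric, that is, the shapes of the complete
structure have positive imaginary part, and let $\alpha$ be their arguments. We
call $\calT$ \emph{tame for $P$} if the following holds: whenever
$\zeta^{(n)}$ are $\delta_n$-solutions with $\delta_n\to0$ and
$\liminf D(\zeta^{(n)})\ge\Vol(M)$, the shapes $e^{\zeta^{(n)}}$ converge to
those of the complete structure. In that case $V_P=\Vol(M)$.

\begin{theorem}
\label{thm.2}
Let $\calT$ be geometric and tame for $P$, and let $\tau\to0$ on a ray with
$0<\arg\tau<\pi/2$.
\begin{itemize}
\item[(a)] There is an asymptotic expansion to all orders
$$
I_P(q)\sim\Bigl(\frac2\tau\Bigr)^{(\dim P-r)/2}
\exp\Bigl(\frac{\Vol(M)}{\pi\tau}\Bigr)\,(c_0+c_1\tau+c_2\tau^2+\cdots).
$$
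The $c_n$ do not depend on the ray, and $c_0>0$ is given by \eqref{eq.c0}.
\item[(b)] If $P$ is spanned by one curve on each cusp, then
$$
\sum_n c_n\tau^n=c_0\,\overline\Phi(2\pi i\tau)\,\Phi(-2\pi i\tau).
$$
Here $\Phi(\hbar)=1+O(\hbar)$ is the perturbative series of \cite{DG,GSW} for
these curves, and $\overline\Phi$ has the complex conjugate coefficients.
\end{itemize}
\end{theorem}

Let $\vtet=1.0149\ldots$ be the volume of the regular ideal tetrahedron. Let $J$
be the antisymmetric matrix that acts in each tetrahedron by
$J(g_1,g_2,g_3)=(g_3-g_2,\,g_1-g_3,\,g_2-g_1)$.

\begin{theorem}
\label{thm.3}
A geometric triangulation $\calT$ is tame for $P$ in each of these cases.
\begin{itemize}
\item[(a)] $\calT$ is the Sakuma--Weeks triangulation of a hyperbolic two-bridge
link, and $P$ is spanned by the meridians.
\item[(b)] $M$ is glued from regular ideal octahedra, $\calT$ divides each of
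them into four tetrahedra around a diagonal, and $P$ is arbitrary.
\item[(c)] $\Vol(M)>(N-1)\vtet$, and $P$ is arbitrary.
\item[(d)] No nonzero $n\in\BR_{\ge0}^{3N}$ with at most one nonzero entry in
each tetrahedron satisfies $g\cdot Jn=0$ for all $g\in\calG_{P\cap P^\perp}$.
\end{itemize}
\end{theorem}

\begin{corollary}
The rotated index of every hyperbolic two-bridge link satisfies
$$
I^{\mathrm{rot}}(0,0)(e^{2\pi i\tau})\sim
c_0\,e^{\Vol(M)/\pi\tau}\,\overline\Phi(2\pi i\tau)\,\Phi(-2\pi i\tau)
$$
on every ray with $0<\arg\tau<\pi/2$. In particular, it determines the volume.
\end{corollary}

Case (b) includes the complements of the fundamental shadow links, and every
closed oriented 3-manifold is a Dehn filling of one of these \cite{CT}. Case (c)
includes all the hyperbolic examples of \cite{GK}, namely $4_1$, its sister,
$5_2$ and $6_1$. Condition (d) excludes nontrivial spun-normal surfaces whose
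boundary is orthogonal to $P\cap P^\perp$. It can be checked by linear
programming.

\subsection{Discussion}

We do not prove the conjecture of \cite{GW} for all knots. An approximate
solution in which some tetrahedra degenerate need not come from a representation
of $\pi_1(M)$, so volume rigidity does not apply to it. The existence of
geometric triangulations is the subject of the recent preprint \cite{Ge}, but we
do not know whether tame ones always exist. We also leave aside the other
entries $I^{\mathrm{rot}}(n,n')$ of the rotated index.

The closest earlier work is the following. Hodgson, Kricker and Siejakowski
\cite{HKS} rewrote the integral of \cite{GK} as an integral over Luo's
circle-valued angle structures \cite{Luo}. For real $q$ they derived
conjectural asymptotics by stationary phase. The local contribution of the
complete structure, including the form of $c_0$, is theirs. The $q$-series of
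the simplest knots were studied in \cite{GZ}, and Fantini and Wheeler \cite{FW}
analysed the one-dimensional state-integrals of $4_1$ and $5_2$ rigorously.
Volume conjectures for exponentially \emph{decaying} state-integrals on
geometric triangulations are studied in \cite{BW,Wong}.

For a decaying integral, concavity of the volume provides a contour on which the
complete structure is the highest point. For the 3D-index the natural contour
also contains negatively oriented tetrahedra, and concavity says nothing there.
The contour has to be moved a long way, through strings of poles that pinch it
as $q\to1$. We proceed in three steps.
\begin{itemize}
\item We replace the relevant strings of poles and zeros by Euler integrals.
This makes the integrand holomorphic.
\item We show that an almost critical point of the new phase gives two
approximate solutions of the gluing equations. The imaginary part of the phase
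is close to their mean volume.
\item We push the contour down by a gradient flow.
\end{itemize}
The last step uses the classical Palais--Smale and Malgrange conditions
\cite{Rab}, together with extra variables modelled on Cox coordinates
\cite{Cox}. The proof of Theorem~\ref{thm.3} rests on Francaviglia's rigidity
theorem \cite{Fr} and on the angle structures of Gu\'eritaud and Futer
\cite{GF}.

\section{Building blocks}

We write $q=e^{-1/\kappa}$, so that $\kappa=i/\pi\tau$. The series $I_P$ has
real coefficients, so we may replace $q$ by $\bar q$. From now on
$$
\kappa=|\kappa|e^{-i\varphi},\qquad |\kappa|\to\infty,
$$
with $\varphi\in(0,\pi/2)$ fixed. The expected growth is then
$e^{i\kappa\Vol(M)}$. The \emph{height} of $w\in\BC$ is
$$
H(w)=\cos\varphi\,\Re w+\sin\varphi\,\Im w,
\qquad\text{so that}\qquad |e^{\kappa w}|=e^{|\kappa|H(w)}.
$$
The letter $C$ denotes constants that do not depend on $|\kappa|$.

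\subsection{The integral over a torus}

Following \cite{GK}, let
$$
G_q(w)=\frac{(-q/w;q)_\infty}{(w;q)_\infty},\qquad
c(q)=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty}.
$$
By the symplectic relations of Neumann and Zagier \cite{NZ}, we have
$g\cdot Jg'=0$ for $g\in\calG_P$ and $g'\in\calG_{P^\perp}$, and the space
$J\calG_{P^\perp}$ has dimension $d=N+r-\dim P$. Let $L$ be a $3N\times d$
matrix whose columns are a basis of the lattice $\BZ^{3N}\cap J\calG_{P^\perp}$.
It has an integer left inverse. We denote its rows by $L_j$, and put
$$
\theta(x)=\alpha+Lx,\qquad a_j=\alpha_j/\pi .
$$
In each tetrahedron the $\theta_j$ add up to $\pi$ and the $a_j$ add up to $1$.
By \cite[Prop.~3.1, Thm.~1.2]{GK},
\be
\label{eq.torus}
I_P(q)=\frac1{(2\pi)^d}\int_{\BR^d/2\pi\BZ^d}F(x)\,dx,\qquad
F(x)=c(q)^N\prod_j G_q\bigl(e^{i\theta_j(x)}q^{a_j}\bigr).
\ee
Indeed, for $P^\perp=0$ this is the state-integral of \cite{GK}. The remaining
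variables average it over a subtorus of the unit torus of peripheral
holonomies, and this selects the terms of \eqref{eq.IP}.

\subsection{The Pochhammer symbol and the Gamma function}

The next lemma isolates finitely many strings of zeros of the Pochhammer symbol.
Related formulas appear in \cite{Zh}. We write $u_k=u-2\pi ik$.

\begin{lemma}
\label{lem.poch}
Fix a closed disk centred at $0$, and let $K$ be large. The function
$$
p(u)=\Li(e^{-u})-\sum_{|k|\le K}(u_k\Log u_k-u_k),\qquad \Re u>0,
$$
extends holomorphically to the disk. Uniformly on the disk,
$$
\frac1{(e^{-u};q)_\infty}
=\Bigl(\frac\kappa{2\pi}\Bigr)^{K+1/2}e^{\kappa p(u)-p'(u)/2+O(1/\kappa)}
\prod_{|k|\le K}\kappa^{-\kappa u_k}\,\Gamma(\kappa u_k),
$$
and the error term is holomorphic in $u$.
\end{lemma}

\begin{proof}
We have $e^{p'(u)}=(1-e^{-u})/\prod_k u_k$. This is holomorphic and nonzero on
the disk, so $p$ extends. For $\Re u>0$ the Euler--Maclaurin formula gives
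\be
\label{eq.EM}
\log(e^{-u};q)_\infty=-\kappa\Li(e^{-u})+\tfrac12\log(1-e^{-u})
+\frac1\kappa\int_0^\infty\frac{\{t\}-\frac12}{e^{u+t/\kappa}-1}\,dt .
\ee
Write $1/(e^v-1)=\sum_{|k|\le K}1/(v-2\pi ik)+b(v)$. By Stieltjes' formula
$$
\log\Gamma(s)=(s-\tfrac12)\log s-s+\tfrac12\log2\pi
-\int_0^\infty\frac{\{t\}-\frac12}{t+s}\,dt,
$$
the polar terms produce the stated factors. For large $K$ the function $b$ is
holomorphic near all rays $u+e^{i\varphi}\BR_{\ge0}$ with $u$ in the disk. Along
them $b=O(1/v)$ and $b'=O(1/v^2)$ at infinity. One integration by parts shows
that the contribution of $b$ is holomorphic on the disk and is $O(1/\kappa)$.
The identity extends to the disk by analytic continuation.
\end{proof}

For real $\theta$ put $f^*(\theta)=\Li(e^{i\theta})-\Li(-e^{-i\theta})$. The
Fourier series of $\Li$ gives
$$
f^*(\theta)=\frac{\pi^2}4-\frac\pi2\|\theta\|+\frac i2D(e^{2i\theta}),
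$$
where $\|\theta\|$ is the distance to $2\pi\BZ$. Repeated integration by parts
in \eqref{eq.EM} gives the expansion
\be
\label{eq.WKB}
G_q(e^{i\theta}q^a)\sim e^{\kappa f^*(\theta)}(-2i\sin\theta)^{a-1/2}
\bigl(1+O(\kappa^{-1})+\cdots\bigr)
\ee
to all orders, uniformly for $\theta$ in compact subsets of $(0,\pi)$. By the
modularity of the Dedekind function, $c(q)$ has an expansion
$2\sqrt{\pi\kappa}\,e^{-\pi^2\kappa/4}(1+\cdots)$. So the exponent of $F$ at a
real point $x$ is $\kappa W^*(x)$, where
\be
\label{eq.Wstar}
W^*(x)=-\frac\pi2\sum_{\text{tetrahedra}}
\bigl(\|\theta_1\|+\|\theta_2\|+\|\theta_3\|-\pi\bigr)+i\,\calV(x),
\qquad \calV(x)=\frac12\sum_jD(e^{2i\theta_j}).
\ee
Note that $\Re W^*\le0$. The function $\calV$ is a sum of signed volumes of
ideal tetrahedra, so $\calV\le N\vtet$.

\subsection{Contours for Euler's integral}

We need contours on which the real part and the height of the phase are
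controlled at the same time. For $\ell\in i\BR$ put
$$
w_0(\ell)=\ell\Log\ell-\ell,\qquad w_1(\ell)=\ell(\Log(-\ell)+\pi i)-\ell,
$$
with $w_0(0)=w_1(0)=0$.

\begin{lemma}
\label{lem.contour}
Let $\eta>0$, and let $\ell$ range over a bounded interval of $i\BR$. For
$\epsilon=0,1$ there are maps $Y_\epsilon(\ell,\sigma)\in\BC$, $\sigma\in\BR$,
with the following properties.
\begin{itemize}
\item[(a)] They are locally Lipschitz, with constants of polynomial growth in
$\sigma$. The functions $\Re Y_0-\sigma$ and $\Re Y_1-|\sigma|$ are bounded, and
$e^{Y_\epsilon}>0$ where $\Re Y_\epsilon$ is large.
\item[(b)] The real part and the height of
$\ell Y_\epsilon-e^{Y_\epsilon}-w_\epsilon(\ell)$ are at most $\eta$.
\item[(c)] For $a>0$ and $s=a+\kappa\ell$,
$$
\int_{Y_0(\ell,\cdot)}e^{sy-\kappa e^y}dy=\kappa^{-s}\Gamma(s),\qquad
\int_{Y_1(\ell,\cdot)}e^{sy-\kappa e^y}dy
=\frac{-2\pi i\,e^{\pi is}\kappa^{-s}}{\Gamma(1-s)}.
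$$
\end{itemize}
\end{lemma}

\begin{proof}
First let $\ell=i$ and $y=\pi i/2+w$. The expression in (b) becomes
$E(w)=i(w+1-e^w)$. It is real on the curve $e^u\cos v=1+u$, where $w=u+iv$, and
there it equals $e^u\sin v-v$. This curve contains an arc $\beta$ from $0$ to
$+\infty-\pi i/2$. It also contains an arch from $0$ to $2\pi i$ in the
half-plane $u\le0$. On both we have $E\le0$, and $E(w+2\pi i)=E(w)-2\pi$.

Choose an integer $n$ with $\pi n\cos\varphi\ge1$. On the ray
$w=2\pi in+t(-1+i/\cos\varphi)$, $t\ge0$, we have
$$
\Re(e^{i\psi}E)\le-2\pi n\cos\varphi-t+t+2\le0\qquad(|\psi|\le\varphi).
$$
Let $Y_0^+$ come in along this ray, descend along $n$ arches, and leave along
$\beta$. Let $Y_1^+$ come in along $\beta+2\pi i$, descend along one arch, and
leave along $\beta$. Far to the right the term $-e^y$ dominates, and we move
these ends onto the lines $\Im y=0$ and $\Im y=2\pi$. We parametrize the ends by
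$\Re y$, as in (a). On both contours $\Re(e^{i\psi}E)\le0$ for
$|\psi|\le\varphi$. For $\ell=-i$ we use the mirror images
$$
Y_0^-(\sigma)=\overline{Y_0^+(\sigma)},\qquad
Y_1^-(\sigma)=\overline{Y_1^+(-\sigma)}+2\pi i .
$$

Now let $\ell=i\vartheta$ and fix a small $\vartheta_0>0$. For
$\pm\vartheta\ge\vartheta_0$ put $Y_\epsilon=\log|\vartheta|+Y_\epsilon^\pm$.
The expression in (b) is then multiplied by $|\vartheta|$, so (b) holds. For
$|\vartheta|\le\vartheta_0$ put
$$
Y_\epsilon=\log\vartheta_0+\tfrac{1+b}2\,Y_\epsilon^++\tfrac{1-b}2\,Y_\epsilon^-,
$$
where $b$ is the point of $[-1,1]$ nearest to
$\vartheta(1+|\sigma|)/\vartheta_0$. The two quantities in (b) are then at most
$C\vartheta_0|\log\vartheta_0|$. This is clear for bounded $\sigma$, and on the
right ends, where $-e^y$ dominates. On the left end of $Y_0$ there are two
cases. Either $|\vartheta|(1+|\sigma|)<\vartheta_0$, and the bound is immediate.
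Or $b=\operatorname{sign}\vartheta$, and the estimate on the ray applies. So (b)
holds once $\vartheta_0$ is small.

The first formula of (c) is Euler's integral for $s>0$. It extends to the
half-plane of $s$ in which the left end converges, and this half-plane contains
$a+\kappa\ell$. The contour $Y_1$ is homologous to $Y_0-(Y_0+2\pi i)$, so the
second formula follows from the reflection formula.
\end{proof}

\subsection{An integrand without poles}

Fix a closed ball $\Omega\subset\BC^d$, and take $K$ large in terms of $\Omega$.
Let $\nu=(j,k)$ range over the pairs with $-2K\le k\le2K+1$. We call $\nu$ even
or odd according to $k$. Put $a_\nu=a_j$ and
$$
\ell_\nu(x)=-i(\theta_j(x)-\pi k).
$$
With the function $p$ of Lemma~\ref{lem.poch}, define
\begin{gather*}
f(\theta)=p(-i\theta)-p(i(\theta-\pi))-\pi\sum_{k\text{ odd}}(\theta-\pi k),\\
W(x,y)=-\frac{N\pi^2}4+\sum_jf(\theta_j(x))
+\sum_\nu\bigl(\ell_\nu(x)y_\nu-e^{y_\nu}\bigr).
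\end{gather*}
The function $W$ is holomorphic for $x$ near $\Omega$ and for all $y$. The
formula for $e^{p'}$ gives
\be
\label{eq.fprime}
e^{if'(\theta_j)}=\frac{-2i\sin\theta_j}{\prod_k\ell_{jk}} .
\ee

\begin{proposition}
\label{prop.euler}
Let $\eta>0$. There is a function $A(x,\kappa)=O(|\kappa|^C)$, holomorphic in
$x$ near $\Omega$, such that for real $x\in\Omega$
$$
F(x)=A(x,\kappa)\int e^{\kappa W(x,y)+a\cdot y}\,dy .
$$
Here $y_\nu$ runs over $Y_0(\ell_\nu(x),\cdot)$ for even $\nu$ and over
$Y_1(\ell_\nu(x),\cdot)$ for odd $\nu$. On this contour the real part and the
height of $W(x,y)-W^*(x)$ are at most $\eta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.poch} to the denominator of $G_q(e^{i\theta_j}q^{a_j})$
with $u=-i\theta_j+a_j/\kappa$, and to the numerator with
$u=i(\theta_j-\pi)+(1-a_j)/\kappa$. With $s_\nu=a_\nu+\kappa\ell_\nu$, we get
the factors $\kappa^{-s_\nu}\Gamma(s_\nu)$ for even $\nu$ and
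$\kappa^{1-s_\nu}/\Gamma(1-s_\nu)$ for odd $\nu$. Now use
Lemma~\ref{lem.contour}(c). The factors $e^{-\pi i\kappa\ell_\nu}$ account for
the last term of $f$, and all other factors go into $A$.

By the definition of $p$ we have
$f(\theta_j)+\sum_kw_{k\bmod2}(\ell_{jk})=f^*(\theta_j)$ for real $\theta_j$. So
the last claim follows from Lemma~\ref{lem.contour}(b), applied with $\eta$
divided by the number of indices $\nu$.
\end{proof}

Put $C_1=N\vtet+1$. Applying the proposition on a fundamental domain, with
$\eta=1/2$, we get
\be
\label{eq.crude}
|F(x)|\le Ce^{C_1|\kappa|}\qquad(x\in\BR^d).
\ee

\section{Deforming the state-integral}

\subsection{Almost critical points}

A \emph{triple} is a set $v=\{(1,k_1),(2,k_2),(3,k_3)\}$ of indices $\nu$ in one
tetrahedron, with $k_1+k_2+k_3=1$. It contains an odd index, and
\be
\label{eq.triple}
\sum_{\nu\in v}\ell_\nu(x)=0,\qquad\sum_{\nu\in v}a_\nu=1 .
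\ee
Put $d_v(x)=\max_{\nu\in v}|\ell_\nu(x)|$. Distinct triples of one tetrahedron
satisfy $d_v+d_{v'}\ge\pi$.

The next proposition connects the phase $W$ with hyperbolic geometry. It is
essential that $C_0$ depends neither on $\Omega$ nor on $K$.

\begin{proposition}
\label{prop.crit}
There is a constant $C_0$, depending only on $\calT$ and $P$, with the following
property. Let $\delta>0$. Consider a sequence of points $(x,y)$, with
$x\to x_\infty$ in $\Omega$, such that
\begin{itemize}
\item[(i)] $(1+|\Im x|)\,|\pt_xW|\le\delta$,
\item[(ii)] $\pt_yW\to0$,
\item[(iii)] $\sum_{\nu\in v}e^{y_\nu}=o(\max_{\nu\in v}|e^{y_\nu}|)$ for every
triple with $d_v(x_\infty)=0$.
\end{itemize}
Then far enough along the sequence there are $C_0\delta$-solutions
$\zeta,\zeta'$ with
$$
\zeta-\overline{\zeta'}=2i\theta(x)+o(1),\qquad
\Bigl|\Im W(x,y)-\frac{D(\zeta)+D(\zeta')}2\Bigr|\le\delta+o(1).
$$
\end{proposition}

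\begin{proof}
Put $\lambda_j=if'(\theta_j)+\sum_ky_{jk}$ and $e_j=e^{\lambda_j}$. Then
$\pt_xW=-iL^T\lambda$. By (ii) we have $e^{y_\nu}-\ell_\nu\to0$, so
\eqref{eq.fprime} gives $e_j=-2i\sin\theta_j+o(1)$.

\emph{The shapes.} We claim that in each tetrahedron, for both signs,
\be
\label{eq.shape}
e^{\mp i\theta_1}e_3+e^{\pm i\theta_3}e_1-e_2=o\bigl(\max_j|e_j|\bigr).
\ee
The left side tends to $0$, because
$e^{\mp i\theta_1}\sin\theta_3+e^{\pm i\theta_3}\sin\theta_1=\sin\theta_2$. This
proves the claim unless all three sines vanish at $x_\infty$. In that case
$\theta_j(x_\infty)=\pi k_j$ for a triple $v$, and
$e_j=(2(-1)^{k_j}+o(1))e^{y_{jk_j}}$. Up to the allowed error, the left side is
then $2(-1)^{k_1+k_3}\sum_{\nu\in v}e^{y_\nu}$, and (iii) applies.

Consider the vectors $i\theta-J\lambda$ and $i\bar\theta-J\bar\lambda$. In each
tetrahedron their entries add up to $\pi i$. For them, the equation
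$e^{-\zeta_1}+e^{\zeta_3}=1$ says that the left side of \eqref{eq.shape}
vanishes, with the upper and the lower sign respectively. By the claim, either
equation can be made exact by changing the $\lambda_j$ with the largest $|e_j|$
by $o(1)$. This defines
$$
\zeta=i\theta-J\lambda+o(1),\qquad\zeta'=i\bar\theta-J\bar\lambda+o(1).
$$

\emph{The gluing equations.} Let $g\in\calG_{P\cap P^\perp}$. Since
$g\in\calG_P$, we have $g\cdot Lx=0$. Since $g\in\calG_{P^\perp}$, we have
$Jg=L\xi$ for a real $\xi$ that depends linearly on $g$. Therefore
$$
g\cdot(\zeta-i\alpha)=Jg\cdot\lambda+o(1)=i\,\xi\cdot\pt_xW+o(1),
$$
and similarly for $\zeta'$. By (i), both are $C_0\delta$-solutions.

\emph{The volume.} Let $W_j=f(\theta_j)+\sum_k(\ell_{jk}y_{jk}-e^{y_{jk}})$. We
claim that
\be
\label{eq.ImW}
\Im W_j=\tfrac12D(e^{2i\theta_j})+\Im\theta_j\,\Im\lambda_j
+\sum_k\Bigl(\Im\ell_{jk}\,\bigl(\Re y_{jk}-\log|\ell_{jk}|\bigr)
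-\Im(e^{y_{jk}}-\ell_{jk})\Bigr),
\ee
where $\Im\ell\,\log|\ell|$ is read as $0$ for $\ell=0$. Since
$\Re\ell_{jk}=\Im\theta_j$, the difference of the two sides does not depend on
$y$. It is continuous in $\theta_j$, and real analytic away from $\pi\BZ$. So it
suffices to check \eqref{eq.ImW} for $\theta_j$ near $\pi/2$, with $y_{jk}$ the
logarithms of $\ell_{jk}$ used in $w_0$ and $w_1$. There, with
$w=e^{i\theta_j}$,
$$
W_j=\Li(w)-\Li(-1/w),\qquad\lambda_j=\Log(1-w)+\Log(1+1/w).
$$
So $\Im W_j-\Im\theta_j\Im\lambda_j=D(w)-D(-1/w)=\frac12D(w^2)$, as claimed.

Now add \eqref{eq.ImW} over $j$. The second terms add up to
$\Im x\cdot L^T\Im\lambda$, whose absolute value is at most $\delta$ by (i).

For the third terms, let $S$ be the set of $\nu$ with $\ell_\nu(x_\infty)=0$.
For $\nu\notin S$ we have $\Re y_\nu\to\log|\ell_\nu(x_\infty)|$. So up to
$o(1)$ the third terms add up to
$$
\sum_{\nu\in S}\Im\ell_\nu(x)\,\Re y_\nu
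=-\Re(x-x_\infty)\cdot\sum_{(j,k)\in S}L_j\Re y_{jk}.
$$
The last sum differs from $L^T\Re\lambda$ by a bounded vector, so it is bounded.
Hence the third terms add up to $o(1)$.

For the first terms we use the five-term relation \cite{Za} in the form
$$
D(z)-D(w)=D(z/w)+D(z'/w')+D(z''/w''),
$$
with $z=e^{\zeta_1}$ and $w=\overline{e^{\zeta'_1}}$. The three ratios are
$e^{2i\theta_j}(1+o(1))$, and $D(\bar w)=-D(w)$. So the first terms add up to
$\frac12(D(\zeta)+D(\zeta'))+o(1)$.
\end{proof}

\subsection{Radial variables}

Condition (iii) does not follow from (ii), because the three numbers $e^{y_\nu}$
of a triple may tend to $0$ together. We therefore allow them to pass through
$0$. Introduce a variable $R_v\in\BC$ for each triple, and put
$$
t_\nu=e^{y_\nu}\prod_{v\ni\nu}R_v .
$$
We also use a wide Gaussian to unfold the torus. For $\mu>0$ and
$x^0\in[0,2\pi]^d$ put $Q(x)=\mu\sum_i(x_i-x_i^0)^2$. Define
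\begin{gather*}
\hW(x,y,R)=-\frac{N\pi^2}4-Q(x)+\sum_jf(\theta_j)
+\sum_\nu(\ell_\nu y_\nu-t_\nu),\\
\omega=A(x,\kappa)\,e^{\kappa\hW+a\cdot y}\prod_vR_v\;dx\wedge
\bigwedge_\nu\Bigl(dy_\nu+\sum_{v\ni\nu}\frac{dR_v}{R_v}\Bigr).
\end{gather*}
Each $dR_v/R_v$ occurs at most once in a term of the wedge product, so $\omega$
is holomorphic. Where no $R_v$ vanishes, put
$\hat y_\nu=y_\nu+\sum_{v\ni\nu}\log R_v$. By \eqref{eq.triple} we have
$\hW=W(x,\hat y)-Q(x)$, and $\omega$ is the pullback of the top-degree form
$Ae^{\kappa(W-Q)+a\cdot\hat y}dx\wedge d\hat y$. Hence $\omega$ is closed.

Choose an odd index $\nu(v)$ in each triple. Choose a Lipschitz function
$\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$. For $\Lambda>0$ consider the vector fields
$$
(1+|\Im x|)\,\pt_{x_i},\qquad\Lambda\,\pt_{y_\nu},\qquad
\Lambda\,\chi(d_v(x))\,\frac{R_v}{t_{\nu(v)}}\,\pt_{R_v}.
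$$
The quotient $R_v/t_{\nu(v)}$ does not involve $R_v$. So these fields are
defined on the open set $\calU$ where $d_v(x)\le1$ implies $R_{v'}\ne0$ for all
other triples $v'$ of the same tetrahedron. Let $Z$ range over these fields, and
put
$$
\calN=\Bigl(\sum_Z|Z\hW|^2\Bigr)^{1/2}.
$$
We call $x\in\Omega$ \emph{$\delta$-flat} if $(1+|\Im x|)|\pt_xQ|\le\delta$ and
$|\Im Q|\le\delta$ at $x$.

\begin{lemma}
\label{lem.PS}
{\rm(a)} For every $\ve>0$ there is $\delta>0$ with the following property. For
all $\Omega$ and $K$, and all sufficiently large $\Lambda$, we have
$\calN\ge\delta$ at every point of $\calU$ where $x$ is $\delta$-flat and
$\Im\hW\ge V_P+\ve$.

{\rm(b)} Let $\calT$ be geometric and tame for $P$. For every $\rho>0$ there are
$\ve,\delta>0$ such that the same holds with the last inequality replaced by the
two conditions $\Im\hW\ge\Vol(M)-\ve$ and
$\operatorname{dist}(x,\pi\BZ^d)\ge\rho$.
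\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $\delta$, $\Omega$ and $K$. We get a
sequence of points with $\calN<\delta$ and $\Lambda\to\infty$. We may assume
that $x$ converges. After an arbitrarily small perturbation, no $R_v$ vanishes.

The points $(x,\hat y)$ satisfy (i) of Proposition~\ref{prop.crit} with
$2\delta$ in place of $\delta$, and they satisfy (ii). The field attached to $v$
sends $\hW$ to $-\Lambda\chi(d_v)\sum_{\nu\in v}t_\nu/t_{\nu(v)}$, so they
satisfy (iii) as well. We obtain $2C_0\delta$-solutions with
$$
\Im\hW\le\tfrac12\bigl(D(\zeta)+D(\zeta')\bigr)+3\delta+o(1)
\le V_P(2C_0\delta)+3\delta+o(1).
$$
In (a) this is a contradiction as soon as $V_P(2C_0\delta)+3\delta<V_P+\ve$.

In (b), if $\ve$ and $\delta$ are small, it forces both volumes to be close to
$\Vol(M)$. By tameness $e^\zeta$ and $e^{\zeta'}$ are then close to the complete
shapes. So $e^{2i\theta_j(x)}$ is close to $e^{2i\alpha_j}$ for all $j$. Since
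$L$ has an integer left inverse, $x$ is within $\rho/2$ of $\pi\BZ^d$, a
contradiction. The required smallness of $\ve$ and $\delta$ does not depend on
$\Omega$ or $K$.
\end{proof}

\subsection{The choice of constants}
\label{sub.constants}

We treat Theorems~\ref{thm.1} and~\ref{thm.2} together. In each case we choose a
set $B\subset\BR^d$, a target height $h\ge0$, a time $\eta_1\in[0,1]$, a
tolerance $\eta\in(0,1]$ and a number $\delta>0$.

\emph{Case 1 (Theorem~\ref{thm.1}).} Fix $\ve\in(0,1)$. Put $B=\emptyset$,
$\eta_1=0$, $\eta=\ve\sin\varphi$ and $h=(V_P+2\ve)\sin\varphi$. Take $\delta$
from Lemma~\ref{lem.PS}(a).

\emph{Case 2 (Theorem~\ref{thm.2}).} We use the theorem of Casson and Rivin
\cite{FG}. It says that the volume has a negative definite Hessian on the
polytope of strict angle structures, and that on a geometric triangulation the
complete structure is its critical point. So near $x=0$ we have $W^*=i\calV$,
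and $\calV$ has a nondegenerate maximum at $0$, with value $\Vol(M)$.

At a point of $\pi\BZ^d\setminus2\pi\BZ^d$ we also have $\calV=\Vol(M)$. But in
some tetrahedron exactly two angles are shifted by odd multiples of $\pi$, so
$\Re W^*<0$ by \eqref{eq.Wstar}. We can therefore choose small $\rho,\eta_0>0$
such that, for $B=\{|x|<2\rho\}$,
\be
\label{eq.low}
H(W^*)\le\Vol(M)\sin\varphi-2\eta_0\quad\text{on }\ \pt B+2\pi\BZ^d
\ \text{ and on }\ \overline B+(\pi\BZ^d\setminus2\pi\BZ^d).
\ee
Take $\ve_0,\delta_0$ from Lemma~\ref{lem.PS}(b) for this $\rho$. Choose
$\eta_1\in(0,1]$ with $e^{\eta_1/\delta_0}<1+\rho$, and put
$\ve=\frac12\eta_1\cos\varphi$. Take $\delta\le\delta_0$ from
Lemma~\ref{lem.PS}(a) for this $\ve$. Finally put
$$
\eta=\min\bigl\{\eta_0,\ \tfrac12\ve_0\sin\varphi,\ \tfrac12\ve,\
\Vol(M)\sin\varphi\bigr\},\qquad h=\Vol(M)\sin\varphi-\eta .
$$

\emph{Both cases.} Put
$$
T=1+\frac{C_1}{\sin\varphi},\quad\varrho_1=e^{T/\delta},\quad
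\varrho_2=\frac{\varrho_1T}\delta,\quad
\varrho_0=2\pi\sqrt d+\sqrt{\frac{C_1+1}{\mu\cos\varphi}},
$$
and let $\Omega$ be the ball of radius $\varrho_0+\varrho_2+1$ about $0$. For
$x\in\Omega$ with $|\Im x|\le\varrho_1$, both $\pt_xQ$ and $\Im Q$ are
$O(\sqrt\mu)$ as $\mu\to0$. We fix $\mu$ so small that all these $x$ are
$\delta$-flat, for every $x^0$. This determines $\Omega$. We then fix $K$ and
the contours of Proposition~\ref{prop.euler} with tolerance $\eta$. Last, we
take $\Lambda$ large.

\subsection{The flow}

\begin{proposition}
\label{prop.main}
In both cases,
$$
\int_{(\BR^d/2\pi\BZ^d)\setminus B}F(x)\,dx=O\bigl(|\kappa|^Ce^{h|\kappa|}\bigr).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the initial chain.} By periodicity the integral equals
$$
\Bigl(\frac{\kappa\mu}\pi\Bigr)^{d/2}\int_{[0,2\pi]^d}dx^0
\int_{\BR^d\setminus(B+2\pi\BZ^d)}e^{-\kappa Q(x)}F(x)\,dx .
$$
By \eqref{eq.crude} the region $|x|>\varrho_0$ is negligible. We fix $x^0$; all
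estimates below are uniform in it. By Proposition~\ref{prop.euler}, the rest of
the inner integral is the integral of $\omega$ over the chain
$$
(x,\sigma)\mapsto(x,\,y=Y(\ell(x),\sigma),\,R=1),\qquad
x\in E=\{|x|\le\varrho_0\}\setminus(B+2\pi\BZ^d),
$$
where each $\sigma_\nu$ runs over $\BR$. On this chain
$$
\Re\hW\le\eta,\qquad H(\hW)\le C_1 .
$$
Call a point of the chain \emph{active} if $H(\hW)>h$. There are no active
points over $\pt E$. In Case~2, by \eqref{eq.low}, there are none within $2\rho$
of $\pi\BZ^d$. By Lemma~\ref{lem.contour}(a), on the active points all
$\Re y_\nu$ are bounded above, and those with odd $\nu$ are also bounded below.

\emph{Step 2: the motion.} For $\xi\in\{-1,-i\}$ consider the differential
equation on $\calU\cap\{\calN>0\}$ with velocity
$$
X_\xi=\frac\xi{\calN^2}\sum_Z\overline{Z\hW}\;Z .
$$
Along a solution $\hW$ has derivative $\xi$, and
\be
\label{eq.speed}
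|\dot x|\le\frac{1+|\Im x|}\calN,\qquad|\dot y|\le\frac\Lambda\calN,\qquad
|\dot R_v|\le\frac\Lambda\calN\,\chi(d_v)\,\Bigl|\frac{R_v}{t_{\nu(v)}}\Bigr| .
\ee
We move each active point along $X_{-1}$ for time $\eta_1$, and then along
$X_{-i}$. We stop as soon as $H(\hW)=h$. This takes time at most $T$. The other
points stay fixed.

As long as $\calN\ge\delta$, the bounds \eqref{eq.speed} give
$1+|\Im x|\le\varrho_1$, and the path of $x$ has length at most $\varrho_2$. So
$x$ stays in the interior of the $\delta$-flat region. We check that
Lemma~\ref{lem.PS} then keeps $\calN\ge\delta$. Throughout the motion
$H(\hW)\ge h$.
\begin{itemize}
\item In Case~1 we have $\Re\hW\le\eta$. So $\Im\hW\ge V_P+\ve$, and part (a)
applies.
\item In the first stage of Case~2 we have $\Re\hW\le\eta$. So
$\Im\hW\ge\Vol(M)-\ve_0$. Part (b) gives $\calN\ge\delta_0$ until $x$ has moved
a distance $\rho$, and this cannot happen in time $\eta_1$.
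\item In the second stage of Case~2 we have $\Re\hW\le\eta-\eta_1$. So
$\Im\hW\ge\Vol(M)+\eta_1\cos\varphi-2\eta\ge V_P+\ve$, and part (a) applies.
\end{itemize}
In particular $y$ moves a distance at most $\Lambda T/\delta$.

\emph{Step 3: the radial variables.} We claim that, uniformly over all
trajectories,
\be
\label{eq.Rbound}
|R_v|\le C,\qquad\text{and}\qquad|R_{v'}|\ge1/C\ \text{ whenever }d_v(x)\le1,
\ee
where $v'\ne v$ is any other triple of the same tetrahedron.

Fix a tetrahedron. The sets $\{d_v\le1\}$ of its triples are at mutual distance
at least some $c>0$ that depends only on $L$. Let $v_1,v_2,\dots$ be the triples
whose sets are visited in turn, with $v_{i+1}\ne v_i$. There are at most
$1+\varrho_2/c$ of them. Assume inductively that when the set of $v_i$ is
reached, all $|R_v|$ of this tetrahedron are bounded above and below. Until the
set of $v_{i+1}$ is reached, only $R_{v_i}$ changes. Its speed is bounded,
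because $\Re y_{\nu(v_i)}$ is bounded below. So it stays bounded above.

Consider now the last passage from the set of $v_i$ to the set of $v_{i+1}$,
during which $R_{v_i}$ is constant. Suppose that
$\max_\nu|\ell_\nu-t_\nu|\ge\frac12$ during the whole passage. Then
$\calN\ge\Lambda/2$, and $x$ moves at most $2\varrho_1T/\Lambda$. For large
$\Lambda$ this is less than $c$, which is impossible. So at some moment of the
passage $|\ell_\nu-t_\nu|<\frac12$ for all $\nu$. Some $\nu\in v_i$ has
$|\ell_\nu|\ge1$, and hence $|t_\nu|>\frac12$. The other factors of $t_\nu$ are
bounded above, so $|R_{v_i}|$ is bounded below. This completes the induction and
proves \eqref{eq.Rbound}. It follows that every trajectory stays in $\calU$ and
exists until its stopping time.

\emph{Step 4: the estimate.} Near the trajectories, the coefficients of the
fields $Z$ are bounded and have bounded Lipschitz constants. The same holds for
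$\pt_y\hW$ and $\pt_R\hW$. The vector $\pt_x\hW$ is unbounded, but it is affine
in $y$ and its derivatives are bounded. So the vector $(Z\hW)_Z$ has local
Lipschitz constant at most $C(1+\calN)$. Since $\calN\ge\delta$, the fields
$X_\xi$ have uniformly bounded local Lipschitz constants along the trajectories.
The durations of the two stages are Lipschitz functions of the initial value of
$\hW$. By Gr\"onwall's inequality the motion is a locally Lipschitz homotopy of
the chain, with constants of polynomial growth in $\sigma$. It is stationary
over $\pt E$.

Let $H_0$ denote the initial height of $\hW$. During the homotopy the height
does not increase and $e^{a\cdot y}$ changes by a bounded factor. By
Lemma~\ref{lem.contour}, the function $e^{H_0+a\cdot\Re Y}$ decays exponentially
in $|\sigma|$. So for fixed $\kappa$ Stokes' theorem applies with no
contribution from infinity, and we may integrate $\omega$ over the final chain.
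There the height is $\min(h,H_0)$, so for $|\kappa|\ge1$ the coefficients of
$\omega$ are at most
$$
C|\kappa|^Ce^{(|\kappa|-1)h}\,e^{H_0+a\cdot\Re Y}.
$$
The Jacobian grows polynomially in $\sigma$ and does not depend on $\kappa$.
Integration over $(x,\sigma)$ gives the result.
\end{proof}

\subsection{The asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
Case~1 of Proposition~\ref{prop.main} gives
$\log|I_P(q)|\le(V_P+2\ve)|\Im\kappa|+O(\log|\kappa|)$ for every $\ve\in(0,1)$.
Moreover $|\Im\kappa|=|\Re(1/\pi\tau)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}(a)]
By Case~2, the part of \eqref{eq.torus} outside $B$ is exponentially smaller
than $|e^{i\kappa\Vol(M)}|$. On $B$, formula \eqref{eq.WKB} gives the expansion
$$
F(x)\sim(2\pi i\kappa)^{N/2}e^{i\kappa\calV(x)}
\prod_j(\sin\theta_j)^{a_j-1/2}\,\bigl(1+O(\kappa^{-1})+\cdots\bigr).
$$
Here $\Re(i\kappa)=|\kappa|\sin\varphi$, and the real function $\calV$ has its
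only maximum on $\overline B$ at $0$. Its Hessian there is
$-L^T\operatorname{diag}(\cot\alpha_j)L$. Laplace's method gives an expansion in
powers of $1/\kappa$ with leading term
$c_0(2\pi i\kappa)^{(N-d)/2}e^{i\kappa\Vol(M)}$, where
\be
\label{eq.c0}
c_0=\frac{\prod_j(\sin\alpha_j)^{\alpha_j/\pi-1/2}}
{\sqrt{\det\bigl(L^T\operatorname{diag}(\cot\alpha_j)L\bigr)}} .
\ee
Complex conjugation takes us back to $0<\arg\tau<\pi/2$. It replaces $i\kappa$
by $-i\kappa=1/\pi\tau$. Finally, $N-d=\dim P-r$.
\end{proof}

Part (b) is proved in the Appendix.

\section{Tame triangulations}

\subsection{Degenerate limits}

We use the following theorem of Francaviglia \cite{Fr}. If
$z\in(\BC\setminus\{0,1\})^N$ solves the edge equations of an ideal
triangulation of a cusped hyperbolic manifold $M$, then $\sum D(z)\le\Vol(M)$.
Equality holds only if the holonomy of $z$ is that of the complete structure.
In that case $z$ consists of the complete shapes, because each cusp group has a
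single fixed point.

Take a sequence of $\delta_n$-solutions with $\delta_n\to0$. After passing to a
subsequence, the shapes converge in the Riemann sphere, on which $D$ is
continuous. We call a tetrahedron \emph{degenerate} if its limit shape is $0$,
$1$ or $\infty$. Its volume then tends to $0$. By Francaviglia's theorem,
$\calT$ is tame provided that \emph{every limit with a degenerate tetrahedron
has volume less than $\Vol(M)$}.

\begin{proof}[Proof of Theorem~\ref{thm.3}(b)--(d)]
Case (c) follows from $D\le\vtet$.

For (b), consider the four limit shapes around the diagonal of one octahedron.
If one of them has $D\le0$, their total volume is at most $3\vtet$. This is less
than $\voct=4D(i)=3.6638\ldots$. Otherwise their arguments lie in $(0,\pi)$, and
the edge equation forces them to add up to $2\pi$. We have $D(z)\le D(z/|z|)$ in
the upper half-plane, and $D(e^{it})$ is concave on $[0,\pi]$. So the total
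volume is at most $\voct$. Thus each octahedron contributes at most $\voct$, and
strictly less if it contains a degenerate tetrahedron.

For (d), note that $\Re\zeta$ lies within a bounded distance of $Jn$, for some
$n\ge0$ with at most one nonzero entry in each tetrahedron. If a tetrahedron
degenerates, then $|n|\to\infty$. A limit point of $n/|n|$ is a vector of the
excluded kind. So no tetrahedron degenerates.
\end{proof}

\subsection{The triangulation of a two-bridge link}

We recall the construction of \cite{SW}, in the form of the appendix of
\cite{GF}. A two-bridge link is described by a strip of $n$ triangles in the
Farey tessellation. The strip is crossed by successive edges $E_0,\dots,E_n$.
Each of these edges has a left and a right endpoint. Put $X_s=\mathsf L$ if
$E_{s-1}$ and $E_s$ share their left endpoint, and $X_s=\mathsf R$ otherwise.
The link is hyperbolic exactly when the word $X_1\cdots X_n$ contains both
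letters. Its complement then has a geometric triangulation with one
\emph{layer} of two tetrahedra for each $s=1,\dots,n-1$.

Given $\omega_1,\dots,\omega_{n-1}\in\BC$, put $\omega_0=\omega_n=\pi i$ and
\be
\label{eq.table}
2\xi_s=\begin{cases}
2\omega_s-\omega_{s-1}-\omega_{s+1}&X_sX_{s+1}=\mathsf{LL},\\
\omega_{s-1}+\omega_{s+1}&X_sX_{s+1}=\mathsf{RR},\\
\omega_s-\omega_{s-1}+\omega_{s+1}&X_sX_{s+1}=\mathsf{LR},\\
\omega_s+\omega_{s-1}-\omega_{s+1}&X_sX_{s+1}=\mathsf{RL}.
\end{cases}
\ee
For $\epsilon_s\in\BC$, give the two tetrahedra of layer $s$ the parameters
\be
\label{eq.family}
(\zeta_1,\zeta_2,\zeta_3)
=(\pi i-\omega_s,\ \omega_s-\xi_s\mp\epsilon_s,\ \xi_s\pm\epsilon_s).
\ee
Here $\zeta_1$ belongs to the diagonals that are exchanged in the layer. For
$\epsilon=0$ and $\omega=iw$, these are $i$ times the angle structures of
\cite[Appendix]{GF}, up to the naming of the two letters. They satisfy the
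logarithmic edge equations identically in $w$, and the angles of the complete
structure are among them.

\begin{lemma}
\label{lem.linear}
The vectors \eqref{eq.family} are exactly the solutions of the linear system
formed by the equations $\zeta_1+\zeta_2+\zeta_3=\pi i$ and the logarithmic edge
and meridian equations.
\end{lemma}

\begin{proof}
Each of the four side edges of a layer meets its two tetrahedra once each, in
corresponding positions. So the edge equations do not involve $\epsilon$. A
meridian encircles a puncture of one of the four-punctured spheres that bound
the layers. Up to sign and a constant, its holonomy is the sum of the parameters
on one side of that sphere, at the three edges that end at the puncture. For the
same reason, it does not involve $\epsilon$. For $\epsilon=0$ it vanishes,
because the strong inversion of the link preserves each layer and reverses the
meridians. So \eqref{eq.family} is an affine space of solutions of dimension
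$2(n-1)=N$. By \cite{NZ} the space of all solutions has dimension $N$.
\end{proof}

\subsection{Tameness for two-bridge links}

\begin{proof}[Proof of Theorem~\ref{thm.3}(a)]
Take a sequence of $\delta$-solutions, with $\delta\to0$, whose shapes converge.
By Lemma~\ref{lem.linear} its terms have the form \eqref{eq.family} up to
$o(1)$. Put $u_s=e^{\omega_s}$, and let $\hat u_s\in\BC\cup\{\infty\}$ be its
limit. Both tetrahedra of layer $s$ have limit shape $-1/\hat u_s$. So the layer
is degenerate exactly when $\hat u_s\in\{0,-1,\infty\}$. Note that
$u_0=u_n=-1$. We assume that some layer is degenerate, and we show that the
limit volume is less than $\Vol(M)$.

Attach nonzero numbers $p$ to the vertices of the strip, so that
$u_s=p_{\mathrm{left}}/p_{\mathrm{right}}$ on each edge $E_s$. This is possible
because these edges form a tree. For $1\le s\le n-1$, let $p_{\mathrm{old}}$ and
$p_{\mathrm{new}}$ belong to the third vertices of the triangles before and
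after $E_s$. In all four cases of \eqref{eq.table},
$$
e^{2\xi_s}=p_{\mathrm{old}}\,p_{\mathrm{new}}/p_{\mathrm{right}}^2 .
$$
If $\hat u_s\ne-1$, then $e^{\zeta_3}=(1+o(1))(1+u_s)$ in both tetrahedra. Hence
\be
\label{eq.ptolemy}
p_{\mathrm{old}}\,p_{\mathrm{new}}
=(1+o(1))\,(p_{\mathrm{left}}+p_{\mathrm{right}})^2\qquad(\hat u_s\ne-1).
\ee
So for a nondegenerate layer $s$, the limits $\hat u_{s-1}$ and $\hat u_{s+1}$
lie either both in $\BC^*$ or both in $\{0,\infty\}$. In the second case we call
the layer \emph{isolated}.

\emph{Step 1: the isolated layers cancel in pairs.} In an isolated layer $s$,
exactly one of $p_{\mathrm{old}}$ and $p_{\mathrm{new}}$ is
$o(p_{\mathrm{left}})$. Call that vertex $c$ the small vertex of the layer. By
symmetry we may assume that it is the new one. The edges $E_s,E_{s+1},\dots$ are
then of the form
$$
(b_0,b_1),\ (c,b_1),\ \dots,\ (c,b_{k-1}),\ (b_{k-1},b_k).
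$$
Suppose that $p_{b_{l-1}}$ and $p_{b_l}$ are comparable and that
$p_c=o(p_{b_l})$, as is true for $l=1$. Then the edge $(c,b_l)$ has
$\hat u\in\{0,\infty\}$. So it is not $E_n$, and \eqref{eq.ptolemy} gives
$p_{b_{l-1}}p_{b_{l+1}}=(1+o(1))p_{b_l}^2$. By induction the strip does reach
the edge $(b_{k-1},b_k)$, and all ratios $p_{b_{l+1}}/p_{b_l}$ have the same
limit.

The vertices $b_0$, $c$ and $b_k$ lie on one side of the strip, and
$b_1,\dots,b_{k-1}$ lie on the other. Therefore $\hat u_{s+k}=1/\hat u_s$. In
particular $s+k\ne n$, and layer $s+k$ is isolated with the same small vertex.
This pairs off the isolated layers. Since $D(1/z)=-D(z)$, their volumes add up
to zero.

\emph{Step 2: the other layers come from shorter links.} Let $s+1,\dots,t-1$ be
a maximal block of consecutive layers that are nondegenerate and not isolated.
Then $\hat u_s=\hat u_t=-1$. Choose logarithms $\omega_l$ of the $\hat u_l$ for
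$s\le l\le t$, with $\omega_s=\omega_t=\pi i$. By \eqref{eq.ptolemy}, the
numbers $\xi_l$ of \eqref{eq.table} satisfy $e^{2\xi_l}=(1+\hat u_l)^2$. So
$e^{\xi_l\pm\epsilon_l}=1+\hat u_l$ for suitable $\epsilon_l\in\{0,\pi i\}$.

If the word $X_{s+1}\cdots X_t$ contains both letters, we call the block
\emph{hyperbolic}. Its limit shapes then solve the edge equations of the
two-bridge link with that word. By Francaviglia's theorem, the volume of the
block is at most the volume of that link.

If the word consists of $m=t-s$ letters $\mathsf R$, then
$\hat u_{l-1}\hat u_{l+1}=(1+\hat u_l)^2$. The Chebyshev polynomials of the
second kind satisfy $U_{l-1}U_{l+1}=U_l^2-1$. Hence
$\hat u_{s+l}=-U_l(b)^2$ for some $b\in\BC$. The condition $\hat u_t=-1$ gives
$U_{m-1}(b)U_{m+1}(b)=0$, so $b$ is real. The shapes of the block are then real,
and its volume is zero. For the letter $\mathsf L$, the same argument applies to
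$1/\hat u$.

\emph{Step 3: comparison with an angle structure.} Define real numbers
$w_0,\dots,w_n$ as follows. On each hyperbolic block, take the parameters $w$ of
the complete structure of the corresponding link. Put $w_s=\pi$ for all other
$s$. Use \eqref{eq.family} with $\omega=iw$ and $\epsilon=0$, and divide by $i$.
This gives a solution of the angle equations of $\calT$.

On a hyperbolic block these are the angles of the shorter link, because $w=\pi$
on both sides of the block. In any other layer $w_s=\pi$ and
$w_{s\pm1}\in[0,\pi]$. By \eqref{eq.table} its angles are $(0,\pi-\beta,\beta)$
with $\beta\in[0,\pi]$, and its volume is zero. So we have a point of the closed
polytope of angle structures. By Steps~1 and~2, its volume is at least the limit
volume of our sequence. It lies on the boundary of the polytope, because some
layer is degenerate. By the theorem of Casson and Rivin, its volume is strictly
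less than $\Vol(M)$.
\end{proof}

\subsection{The $4_1$ knot}

We finish with the constant $c_0$ in the simplest case. For the gluing equations
of $4_1$ given in \cite{GK}, all angles are $\pi/3$. An edge and the meridian
give the columns
$$
(-1,2,-1,-1,2,-1)^T,\qquad(0,1,-1,-1,1,0)^T .
$$
The numerator of \eqref{eq.c0} is $2/\sqrt3$. For the rotated index, $L$ has
both columns and the determinant is $4$. So $c_0=3^{-1/2}$, which is the square
of the familiar one-loop constant $3^{-1/4}$ of $4_1$. For the meromorphic
index, $L$ has only the first column and the determinant is $4\sqrt3$. The
leading term is then
$$
3^{-3/4}\,(2/\tau)^{1/2}\,e^{\Vol(4_1)/\pi\tau}.
$$
The series computed numerically in \cite{GW} omits the half-integral classes
that occur in \cite{GK}, and the constant found there is half of this one.

\appendix

\section{Factorization of the asymptotic series}

We prove Theorem~\ref{thm.2}(b). Now $P=P^\perp$ and $d=N$. Write the
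corresponding gluing equations as
$\mathbf A\zeta_1+\mathbf B\zeta_3=\pi i\boldsymbol\nu$, where
$\zeta_1,\zeta_3\in\BC^N$. After cyclic relabellings of the tetrahedra,
$\mathbf B$ is invertible \cite[Lem.~A.3]{DG}, and
$\mathbf S=\mathbf B^{-1}\mathbf A$ is symmetric. Put $\hbar=-2/\kappa$, so that
$q^2=e^\hbar$. Up to a factor $e^{c\hbar}$ with $c$ rational, $\Phi(\hbar)$ is
the formal stationary phase expansion of
\be
\label{eq.DG}
\int\exp\Bigl(\frac1\hbar\Bigl(\tfrac12Z\cdot\mathbf SZ
-\bigl(\pi i+\tfrac\hbar2\bigr)Z\cdot\mathbf B^{-1}\boldsymbol\nu\Bigr)\Bigr)
\prod_{l=1}^N(e^{\hbar-Z_l};e^\hbar)_\infty\,dZ
\ee
at the logarithms $Z=\log z$ of the complete shapes, normalized to have constant
term $1$ \cite{DG,GSW}. The factor $e^{c\hbar}$ cancels in
$\Phi(\hbar)\overline\Phi(-\hbar)$.

Put $t_j=i\theta_j+a_j\hbar/2$. By \cite[Thm.~2.5]{GK}, the weight of one
tetrahedron is
\be
\label{eq.msum}
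c(q)\prod_{j=1}^3G_q(e^{t_j})
=\sum_{m\in\BZ}\frac{(e^{\hbar-Z};e^\hbar)_\infty}{(e^{-\tilde Z};e^\hbar)_\infty}
\,e^{-mt_3},\qquad Z=t_1+\frac{m\hbar}2,\quad\tilde Z=-t_1+\frac{m\hbar}2 .
\ee
Take $\kappa>0$ and real $\theta$ near $\alpha$, and put $b=m/\kappa$. By the
Euler--Maclaurin formula the summand has an expansion in powers of $1/\kappa$,
uniformly for $b\in\BR$ and with all derivatives. Its amplitude decays like
$e^{a_3b}$ as $b\to-\infty$ and like $e^{-a_2b}$ as $b\to+\infty$. Its phase is
$\kappa(\Im\Li(e^{b+i\theta_1})-b\theta_3)$. The derivative of the bracket
increases from $-\theta_3$ to $\theta_2$. So it vanishes once and stays away
from the nonzero multiples of $2\pi$. By Poisson summation and stationary phase,
the expansion of the left side of \eqref{eq.msum} is the formal integral of the
summand over $m$.

Formal stationary phase expansions satisfy Fubini's theorem and are invariant
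under linear changes of variables. So the series of Theorem~\ref{thm.2}(a) is
the expansion of an integral over $(x,m)$, and we may use $(Z,\tilde Z)$ as
variables. The critical point is $Z=\log z$, $\tilde Z=\overline{\log z}$. Since
$\mathbf At_1+\mathbf Bt_3=(\pi i+\hbar/2)\boldsymbol\nu$, we have
$$
-m\cdot t_3=\frac1\hbar\Bigl(\tfrac12Z\cdot\mathbf SZ
-\tfrac12\tilde Z\cdot\mathbf S\tilde Z
-\bigl(\pi i+\tfrac\hbar2\bigr)(Z+\tilde Z)\cdot
\mathbf B^{-1}\boldsymbol\nu\Bigr).
$$
The integral therefore splits into two factors. The first is \eqref{eq.DG}. The
second is \eqref{eq.DG} with $(\hbar,\pi i,z)$ replaced by
$(-\hbar,-\pi i,\bar z)$, because the expansions of
$(e^{-\hbar-\tilde Z};e^{-\hbar})_\infty$ and
$1/(e^{-\tilde Z};e^\hbar)_\infty$ agree. So for $\Im\kappa<0$ the normalized
series is $\Phi(\hbar)\overline\Phi(-\hbar)$. Complex conjugation gives
$\overline\Phi(\hbar)\Phi(-\hbar)$ for $0<\arg\tau<\pi/2$, where
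$\hbar=2\pi i\tau$. \qed

\end{document}
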